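\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\title{Sampling Biased Monotonic Surfaces using Return Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monotonic surface in $\Z^d$ can be sampled by a Markov chain that adds or removes one cube at a time, with additions favored by a factor $\lambda$. The main result of Greenberg, Randall and Streib is that this chain mixes rapidly for every bias in two dimensions, and for $\lambda\ge d$ on $d$-dimensional hypercubes. We give a simpler proof. For constant bias it rests on Kac's formula for the mean return time, and it is the same in every dimension. It shows that a hypercube of volume $n$ mixes in the optimal $O(n)$ steps for \emph{every} fixed $\lambda>1$, which settles their conjecture for these regions. Vanishing bias in the plane and their results for general regions follow from one further computation, which replaces their path coupling theorem and its martingale analysis.
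\end{abstract}

\section{Introduction}

This paper concerns the time needed to generate a random stack of unit cubes in $\Z^d$, in which every cube must be supported in all $d$ coordinate directions. The boundary of such a stack is a \emph{monotonic surface}. It is a staircase walk when $d=2$ and a lozenge tiling when $d=3$. The natural sampling algorithm adds or removes single cubes, and its \emph{bias} $\lambda$ is the ratio between the rates of these two moves. Biased chains of this kind describe card shuffling, exclusion processes and the self-assembly of DNA tiles (see \cite{GRS}).

In two dimensions, Wilson \cite{Wilson} determined the order of the mixing time for $\lambda=1$. Benjamini, Berger, Hoffman and Mossel \cite{BBHM} proved that an $h\times h$ square mixes in $O(h^2)$ steps for any constant $\lambda>1$. A much shorter proof, by path coupling with an exponential metric, was found by Greenberg, Pascoe and Randall \cite{GPR}. Levin and Peres \cite{LP} and Labb\'e and Lacoin \cite{LL} later computed the leading eigenfunction, which also gives a short proof but is special to the plane. In three dimensions, Caputo, Martinelli and Toninelli \cite{CMT} used coarse-graining to obtain $O(h^3\log^6h)$ steps for any constant $\lambda>1$, and conjectured that the logarithms can be removed.

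Greenberg, Randall and Streib \cite{GRS} treat all dimensions. Their main result has three parts:
\begin{enumerate}
\item[(a)] rectangles in $\Z^2$ mix rapidly for all $\lambda\ge1$, in optimal time for squares with constant bias $\lambda>1$ (their Theorem 4.1);
\item[(b)] a general class of regions in $\Z^d$ mixes rapidly above a threshold of roughly $d^2$, in optimal time for hypercubes (their Theorems 4.2 and 4.3);
\item[(c)] a hypercube of side $h$ mixes in $O(h^{2d-1})$ steps when $\lambda\ge d$ (their Theorem 4.5).
\end{enumerate}
Parts (a) and (b) use a new path coupling theorem, whose critical case needs a martingale argument for the logarithm of the distance. Part (c) uses a count of the peaks and valleys of a surface, followed by a case analysis. They conjecture that mixing is rapid for all $\lambda>1$ in all dimensions.

\subsection{Our results}

We prove (a), (b) and (c) without these tools. The only outside facts we use are the coupling inequality and Kac's formula.

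The main observation is that the cubes of a box can be inserted in lexicographic order, and each insertion is fast for a reason that involves only the stationary distribution. Forbid all cubes that come later than $x$. The largest remaining stack has a bounded number of corners, so it has stationary probability bounded away from zero. By Kac's formula, the chain returns to it quickly after losing $x$. But returning after losing $x$ is the same task as inserting $x$ in the first place. Summing over $x$ proves (c), for every $\lambda>1$. A weighted sum of the same hitting times then gives the optimal bound $O(h^d)$. Thus one argument covers the constant-bias bounds for squares and hypercubes in (a), (b) and (c), and it removes the logarithms of \cite{CMT} for boxes.

What remains is bias close to one in the plane, and regions other than boxes. Here we keep the exponential weights of \cite{GPR,GRS} and multiply them by a parabola, which plays the role of the sine in \cite{Wilson,LP,LL}. The contraction is then strict even at the threshold, so there is no critical case to analyze.

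Some statements in the arXiv text of \cite{GRS} need correcting. One bound is false for thin regions, and the counting lemma behind (c) fails for $d\ge4$. Section~\ref{compare} gives the examples and the exact comparison of bounds.

Section~\ref{chain} defines the chain, and Section~\ref{return} contains the return time argument. The mixing bounds are in Section~\ref{uniform}, and Section~\ref{fluct} allows the bias to vary with position.

\section{The Markov chain}\label{chain}

We use the model of \cite{GRS}. Fix $d\ge2$; implied constants may depend on $d$. Let $e_1,\dots,e_d$ be the unit vectors and $u=(1,\dots,1)$. A \emph{diagonal} is a line parallel to $u$. We write $\|\cdot\|$ for the $\ell_1$ norm and $\le$ for the coordinatewise order.

\begin{definition}
Let $\widehat R\subset\R^d$ be a simply connected finite union of unit lattice cubes whose intersection with every diagonal is connected. Then $R=\widehat R\cap\Z^d$ is a \emph{nice region}. Its \emph{lower envelope} is $R_L=\{v\in R:v-u\notin R\}$. A \emph{downset} is a set $\sigma$ with $R_L\subseteq\sigma\subseteq R$ such that $v\in\sigma$ and $v-e_i\in R$ imply $v-e_i\in\sigma$.
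\end{definition}

If $x\in R\setminus R_L$, then $\widehat R$ contains the segment from $x-u$ to $x$, and hence the unit cube with top corner $x$. We therefore call the points of $R\setminus R_L$ \emph{cubes}. Let $n$ be the number of cubes, and let $\alpha$ be the number of diagonals that meet $R$. Let $L$ and $D$ be the ranges (maximum minus minimum) over $R$ of $v_1+\dots+v_d$ and of $v_1-v_2$. By connectedness, $L\le dn$ and $D\le2n$. For the \emph{box} $\widehat R=\prod_i[0,h_i]$ we have $L=h_1+\dots+h_d$.

A \emph{valley} of a downset is a cube that can be added to it, leaving a downset, and a \emph{peak} is a cube that can be removed. A downset meets each diagonal of $R$ in an initial segment, so each diagonal holds at most one valley and one peak. Each cube $x$ has a bias $\lambda_x\ge1$. Until Section~\ref{fluct}, all biases equal $\lambda$.

\medskip
\noindent{\bf One step of the chain $\cM$ from $\sigma$}
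\begin{itemize}
\item {\tt Draw one of the $\alpha$ diagonals, $b\in\{\pm1\}$ and $p\in(0,1)$, uniformly.}
\item {\tt If $b=+1$ and the diagonal holds a valley $x$, add $x$.}
\item {\tt If $b=-1$, the diagonal holds a peak $x$, and $p\le1/\lambda_x$, remove $x$.}
\item {\tt In every other case, stay at $\sigma$.}
\end{itemize}
We write $\sigma'$ for the result, and $\Delta G(\sigma)=\E[G(\sigma')]-G(\sigma)$ for the drift of a function $G$.

Downsets are closed under unions and intersections. If $\rho\subset\sigma$, we can climb from $\rho$ to $\sigma$ through downsets by adding the missing cubes in order of coordinate sum. So $\cM$ is ergodic, and it is reversible with weights $\prod_{x\in\sigma\setminus R_L}\lambda_x$. The \emph{mixing time} $\tau(\eps)$, for $\eps\le1/2$, is the first time at which the total variation distance from stationarity is at most $\eps$ for every starting state.

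For a downset $A$, let $\cM_A$ be the chain on downsets contained in $A$ that follows the same rule but refuses to add cubes outside $A$. Thus $\cM=\cM_R$. We always couple chains by giving them the same random draws. This coupling is monotone, as is standard \cite{PW,CMT}.

\begin{lemma}\label{mono}
Let $A\subseteq A'$. Update $\rho$ by $\cM_A$ and $\sigma$ by $\cM_{A'}$, where the second chain may have larger biases. If $\rho\subseteq\sigma$, then $\rho'\subseteq\sigma'$.
\end{lemma}

\begin{proof}
If $x$ is added to $\rho$, then $\sigma\cup\{x\}=\sigma\cup\rho'$ is a downset in $A'$. So $x$ is already in $\sigma$ or is added to it. If $x$ is removed from $\sigma$, then $\rho\setminus\{x\}=\rho\cap\sigma'$ is a downset. So $x$ is already absent from $\rho$ or is removed from it.
\end{proof}

By the coupling inequality, the distance from stationarity at time $t$ is at most the probability that the copies of $\cM$ started at the smallest and largest downsets differ at time $t$. In particular it is at most $\p[T>t]$, where $T$ is the time for the lower copy to reach $R$.

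\section{Hitting times from return times}\label{return}

In this section $R$ is a box and $\lambda>1$. We drop $R_L$ from the notation, so a downset is a set of cubes that is closed downward under $\le$. For a downset $A$, let $H_A(\sigma)$ be the expected time for $\cM_A$ to reach $A$ from $\sigma\cap A$. By Lemma~\ref{mono}, $H_A$ is nonincreasing in $\sigma$. Put
$$K=\exp\bigl(2d\,(1-\lambda^{-1/d})^{-d}\bigr).$$

Kac's formula \cite{Kac} says that in a finite irreducible chain, the mean return time to a state is the reciprocal of its stationary probability. To apply it we must bound a generating function of $d$-dimensional partitions. The convergence of such sums is known \cite{BPA}, and \cite{CMT} uses it for $d=3$; we include the short proof.

\begin{lemma}\label{kac}
Suppose the downset $A$ has at most $2d$ peaks. Then $A$ has stationary probability at least $1/K$ under $\cM_A$, and $H_A(A\setminus\{x\})\le2\alpha\lambda K$ for each peak $x$.
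\end{lemma}

\begin{proof}
The stationary probability of $A$ is $1/Z$, where $Z=\sum_{\rho}\lambda^{-|A\setminus\rho|}$ is a sum over downsets $\rho\subseteq A$. For each $y\in A$, choose a peak $a(y)\ge y$. A downset $\rho$ is determined by the set $Y$ of minimal elements of $A\setminus\rho$. For fixed $i$, the rows $\{y+je_i:0\le j\le a(y)_i-y_i\}$, $y\in Y$, lie in $A\setminus\rho$. They are disjoint because $Y$ is an antichain. Averaging over $i$ gives $|A\setminus\rho|\ge\sum_{y\in Y}\|a(y)-y\|/d$. Hence
$$Z\le\prod_{y\in A}\bigl(1+\lambda^{-\|a(y)-y\|/d}\bigr)\le\exp\Bigl(2d\sum_{v\in\N^d}\lambda^{-\|v\|/d}\Bigr)=K,$$
where $\N=\{0,1,\dots\}$. The chain moves from $A$ to $A\setminus\{x\}$ with probability $1/(2\alpha\lambda)$. So the mean return time $Z$ is at least $H_A(A\setminus\{x\})/(2\alpha\lambda)$.
\end{proof}

For a cube $z$, let $[z]$ be the downset of all cubes $y\le z$, and write $H_z=H_{[z]}$.

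\begin{lemma}\label{hit}
If every $y\in[z]\setminus\sigma$ satisfies $\|z-y\|_\infty<m$, then $H_z(\sigma)\le2\alpha\lambda K\,m^d$.
\end{lemma}

\begin{proof}
List the cubes $y\le z$ with $\|z-y\|_\infty<m$ in increasing lexicographic order. There are at most $m^d$ of them. Let $A_0\subseteq\sigma$ be the rest of $[z]$, and let $A_j$ consist of $A_0$ and the first $j$ listed cubes. If $x$ is the $j$th listed cube, then $A_j$ is the set of cubes lying below at least one of the points
$$z-me_i\ \ (1\le i\le d),\qquad(x_1,\dots,x_{i-1},x_i-1,z_{i+1},\dots,z_d)\ \ (1\le i<d),\qquad x.$$
So $A_j$ is a downset with at most $2d$ peaks, one of which is $x$.

Once the state of $\cM_{[z]}$ contains $A_{j-1}=A_j\setminus\{x\}$, Lemma~\ref{mono} keeps it above a copy of $\cM_{A_j}$ started from $A_{j-1}$. By Lemma~\ref{kac}, it contains $A_j$ after at most $2\alpha\lambda K$ further steps in expectation. Now sum over $j$.
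\end{proof}

For a hypercube of side $h$ we have $\alpha=O(h^{d-1})$. Taking $z$ to be the top cube and $m=h$ gives $\E[T]=O(h^{2d-1})$. This already proves (c), and it does so for every $\lambda>1$.

\section{Fast mixing of the uniform bias Markov chain}\label{uniform}

We prove two bounds. The first applies to boxes with any constant bias.

\begin{theorem}\label{box}
For every $d$ and $\lambda_0>1$ there is a constant $C$ such that, for every box in $\Z^d$ and every uniform bias $\lambda\ge\lambda_0$,
$$\tau(\eps)\le C\alpha\,(L+\ln\eps^{-1}).$$
In particular, a hypercube of volume $n$ has $\tau(\eps)=O(n\ln\eps^{-1})$.
\end{theorem}

\noindent The order $n$ is optimal. The full box has stationary probability at least $1/K$, and it cannot be reached from the empty box in fewer than $n$ steps. The second bound applies to all nice regions and is explicit in $\lambda$.

\begin{theorem}\label{nice}
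Let $R$ be a nice region with uniform bias $\lambda\ge1$. Put $s=\lambda^{-1/2}$ and $\delta=1-ds+s^2$, and suppose that $\delta\ge0$. Then
$$\tau(\eps)\le\Bigl\lceil\frac{2\alpha}{\kappa}\,\ln\frac{nD^2\lambda^{L/2}}{\eps}\Bigr\rceil,\qquad\text{where }\ \kappa=\delta+\frac{2s}{D^2}.$$
\end{theorem}

\noindent The hypothesis holds for all $\lambda\ge1$ when $d=2$, and for $\lambda\ge d^2$ in every dimension.

\subsection{Boxes in every dimension}

Lemma~\ref{hit} waits for one cube at a time, whereas the chain works on many at once. To capture this, we add up the hitting times $H_z$. Every missing cube makes the sum fall, while only peaks can make it rise.

\begin{proof}[Proof of Theorem~\ref{box}]
We bound $\p[T>t]$. By Lemma~\ref{mono}, raising the bias can only decrease $T$, so we may assume that $\lambda=\lambda_0$. Translate the box so that its top cube is $0$. Let $r=\lceil4dK\rceil$ and $\theta=2^{1/r}$. With sums running over cubes, define
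$$F(\sigma)=\sum_{z\notin\sigma}\theta^{\|z\|},\qquad V(\sigma)=K(2r)^dH_0(\sigma)+\sum_z\theta^{\|z\|}H_z(\sigma).$$
We will show that $\Delta V\le-F/2$ unless the box is full, and that $V\le c\alpha F$ for a constant $c=c(d,\lambda_0)$.

Suppose $z\notin\sigma$. By Lemma~\ref{mono}, $\sigma'$ contains the result of one step of $\cM_{[z]}$ from $\sigma\cap[z]$. That step lowers $H_z$ by exactly one in expectation, so $\Delta H_z(\sigma)\le-1$. Now suppose $z\in\sigma$. Then $H_z(\sigma)=0$, and this changes only if $z$ is removed. So $\Delta H_z(\sigma)\le K$ if $z$ is a peak, by Lemma~\ref{kac}, and $\Delta H_z(\sigma)=0$ otherwise. If the box is not full then $0\notin\sigma$, and therefore
$$\Delta V(\sigma)\le-K(2r)^d-F(\sigma)+K\sum_{z\text{ peak}}\theta^{\|z\|}.$$
A peak $z$ with $z_i\le-r$ lies below the $r$ missing cubes $z+e_i,\dots,z+re_i$, each of weight at least $\theta^{\|z\|}/2$. For fixed $i$ these rows are disjoint, so such peaks have total weight at most $2F/r$. There are at most $r^d$ peaks with all coordinates greater than $-r$, each of weight at most $2^d$. The last sum is thus at most $2dF/r+(2r)^d$, and $\Delta V\le-F/2$ follows from the choice of $r$.

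Next, applying Lemma~\ref{hit} with the farthest missing cube below $z$ gives
$$H_z(\sigma)\le2\alpha\lambda K\sum_{y\in[z]\setminus\sigma}(1+\|z-y\|)^d.$$
Since $\|z\|=\|y\|-\|z-y\|$ for $y\le z\le0$, we obtain
$$\sum_z\theta^{\|z\|}H_z(\sigma)\le2\alpha\lambda K\,F(\sigma)\sum_{v\in\N^d}(1+\|v\|)^d\,\theta^{-\|v\|}.$$
The series converges, and $H_0$ is one of the terms on the left. Hence $V\le c\alpha F$.

Until time $T$, then, each step multiplies $V$ by at most $e^{-1/(2c\alpha)}$ in expectation, and $V\ge1$. Initially $V\le c\alpha n2^L\le c\,8^L$, because $\alpha,n\le|R|\le2^L$. Therefore $\p[T>t]\le c\,8^Le^{-t/(2c\alpha)}$.
\end{proof}

\subsection{General regions and small bias}

The next proof does not use Section~\ref{return}. The exponential weight, and the observation about the sets $I$ and $J$ below, come from \cite{GRS}. The change is the factor $f$.

\begin{proof}[Proof of Theorem~\ref{nice}]
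Translate $R$ so that $0$ is a cube, and let $f(x)=D^2-(x_1-x_2)^2$. Every cube has $|x_1-x_2|\le D-2$, so $f\ge4$ on cubes and $f\ge0$ on their neighbors. Put $\omega(x)=s^{x_1+\dots+x_d}f(x)$, and let $W(\sigma)$ be the sum of $\omega$ over the cubes of $\sigma$. We claim that whenever $\rho\subseteq\sigma$,
\begin{equation}\label{contract}
2\alpha\bigl(\Delta W(\sigma)-\Delta W(\rho)\bigr)\le-\kappa\bigl(W(\sigma)-W(\rho)\bigr).
\end{equation}
Both sides telescope, so we may assume that $\sigma=\rho\cup\{x\}$. Apart from $x$ itself, the two downsets have the same valleys and peaks, except that $\sigma$ has extra valleys $x+e_i$ $(i\in I)$ and $\rho$ has extra peaks $x-e_j$ $(j\in J)$. The left side of \eqref{contract} is therefore
$$s^{x_1+\dots+x_d}\bigl(sS-(1+s^2)f(x)\bigr),\qquad\text{where }\ S=\sum_{i\in I}f(x+e_i)+\sum_{j\in J}f(x-e_j).$$
If $i\in I$ and $j\ne i$, then $x+e_i-e_j$ is a corner of the valley $x+e_i$. It lies in $\sigma$, hence in $\rho$, and it prevents the removal of $x-e_j$. So either $I$ or $J$ is empty, or $I=J=\{i\}$.

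In each case $S\le df(x)-2$. For the first, note that $\sum_if(x+e_i)=\sum_if(x-e_i)=df(x)-2$. For the second, $S=2f(x)-2$ if $i\le2$, and $S=2f(x)\le df(x)-4$ if $i\ge3$. The left side of \eqref{contract} is thus at most $-s^{x_1+\dots+x_d}(\delta f(x)+2s)\le-\kappa\omega(x)$, which proves the claim.

Now let $\rho_t\subseteq\sigma_t$ be the coupled chains started at the smallest and largest downsets. By \eqref{contract},
$$\E[W(\sigma_t)-W(\rho_t)]\le e^{-\kappa t/(2\alpha)}\,n\max\omega.$$
The difference is at least $\min\omega$ when $\rho_t\ne\sigma_t$, and $\max\omega/\min\omega\le D^2\lambda^{L/2}$ over the cubes. Markov's inequality completes the proof.
\end{proof}

\subsection{Recovering the bounds of Greenberg, Randall and Streib}\label{compare}

\paragraph{Hypercubes.} Theorem~\ref{box} contains Theorems 4.2 and 4.5 of \cite{GRS}.

\paragraph{Rectangles.} Take an $h\times w$ rectangle with $h\le w$. If $\lambda\ge4$, Theorem~\ref{box} gives $O(w^2\ln\eps^{-1})$. If $1\le\lambda\le4$, put $\chi=\sqrt\lambda-1$. Then $\delta\ge\chi^2/4$ and $\ln\lambda\le2\chi$, so Theorem~\ref{nice} gives
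$$\tau(\eps)=O\Bigl(\frac{w\,(\chi w+\ln(w/\eps))}{\chi^2+w^{-2}}\Bigr).$$
This is both $O(\chi^{-2}w^2\ln\eps^{-1})$ and $O(w^3\ln(w/\eps))$. The first bound is part 1 of their Theorem 4.1, corrected as below. The second improves on part 2, which is $O(w^3(h+\ln w)^2\ln\eps^{-1})$.

\paragraph{Nice regions.} Put $\chi=\frac12(d-\sqrt{d^2-4})-s$, and suppose $\chi\ge0$. Then $\delta=\chi(\chi+\sqrt{d^2-4})\ge\chi^2$. Also $\kappa\ge1/(dD^2)$, since either $s\ge1/(2d)$ or $\delta\ge1/2$. Hence
$$\tau(\eps)=O\bigl(\min\{\chi^{-2},n^2\}\,\alpha\,(L\ln\lambda+\ln n)\ln\eps^{-1}\bigr).$$
This gives both parts of their Theorem 4.3, corrected as below, and saves a factor $L\ln\lambda+\ln n$ in part 2. For $\lambda\ge d^2$ we have $\delta\ge d^{-2}$, so the minimum can be replaced by $d^2$.

\paragraph{Corrections.} The arXiv text of \cite{GRS} has $w(h+\ln w)$ where we have $w^2$. In both parts of its Theorem 4.3 it has the length $\gamma$ of the longest diagonal where we have $L$. These quantities have the same order for squares and hypercubes. In general it is $L$ that controls the diameter of the exponential metric, so the proofs in \cite{GRS} also give $L$, and we claim the bounds only in that form.

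Indeed, part 1 of each theorem is false as printed. On a $1\times w$ rectangle with $\lambda=4$, it would give $O(w\ln w)$. But the full state has stationary probability above $3/4$, and each step adds a cube with probability at most $1/(2\alpha)$. So the chain started empty is full at time $t$ with probability at most $t/(2\alpha w)$, and $\tau(1/4)\ge\alpha w>w^2$. We have also read $\chi$ as capped at one in their Theorem 4.1, and have used the smaller root of $1-ds+s^2$ in their Theorem 4.3, as their calculation requires.

Finally, their proof of (c) relies on their Lemma 4.7, which bounds the number of peaks by $d-1$ times the number of valleys, plus one. In a large four-dimensional box, the product of two planar staircases with $k$ peaks each has $k^2$ peaks and $2k+2$ valleys. So the lemma fails for $k\ge8$, and a product with a single cube extends the example to all $d\ge4$ for large $k$. Statement (c) itself is true, by Section~\ref{return}.

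\section{The fluctuating bias Markov chain}\label{fluct}

Position-dependent biases need no further work on boxes.

\begin{theorem}
The bound of Theorem~\ref{box} holds, with the same constant, for any biases with $\lambda_x\ge\lambda_0>1$ for all $x$.
\end{theorem}

\begin{proof}
By Lemma~\ref{mono}, $T$ is at most the corresponding time for the uniform bias $\lambda_0$. The proof of Theorem~\ref{box} bounds the tail of that time.
\end{proof}

\noindent A uniform lower bound on the biases is needed, since \cite{GRS} exhibits biases $\lambda_x>1$ on a square for which mixing takes exponential time.

\section{Conclusions}

On a box, fast mixing follows from monotonicity and one fact about equilibrium: a stack with few peaks is likely to be complete. Neither ingredient depends on the dimension or on the size of the bias. The price is a constant in Theorem~\ref{box} that grows very quickly as $\lambda_0$ approaches one, and it would be interesting to make this dependence polynomial for $d\ge3$. The argument also needs a ceiling with few peaks, so it does not settle the conjecture of \cite{CMT} for arbitrary ceilings.

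\end{document}
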